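\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eee}{{\rm e}}
\newcommand{\tO}{\widetilde O}
\newcommand{\bd}{\bar\delta}
\newcommand{\hz}{\hat z}
\newcommand{\hw}{\hat w}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sext}[2]{\sigma\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sint}[2]{\sigma\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
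\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Concentration of angle sums of Gaussian polytopes in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godland, Kabluchko and Zaporozhets computed the expected sum of the $k$-th Grassmann angles at the $j$-faces of the convex hull of $n$ Gaussian points in $\R^d$. We show that their formula describes the random sum itself. For all $n>d>j$ and all $k$, the mean absolute error is at most $C(\log n)^{-1/4}$ times the expected number of $j$-faces, where $C$ is an absolute constant. No relation between the parameters is assumed. The rate is optimal, and the normalization cannot in general be replaced by the expected angle sum. In particular, all face numbers and all external angle sums of Gaussian polytopes obey a law of large numbers which is uniform in the dimension.
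\end{abstract}
\maketitle

\section{Introduction}
\subsection{Angle sums and face numbers}
The angle sum of a convex polygon is determined by its number of vertices. In higher dimensions, angle sums are no longer combinatorial, but they are averages of combinatorial quantities. Let $\cF_j(P)$ be the set of $j$-faces of a $d$-dimensional polytope $P\subset\R^d$, let $f_j(P)$ be their number, and let $\Pi_k$ be the orthogonal projection onto a uniform random $k$-dimensional subspace. Extending an identity of Perles and Shephard~\cite{PS}, Gr\"unbaum~\cite{Gr} observed that the Grassmann angles $\gamma_k$ of the tangent cones $T_F(P)$ satisfy
\begin{equation}\label{eq:gr}
\sum_{F\in\cF_j(P)}\gamma_k(T_F(P))=f_j(P)-\E f_j(\Pi_kP),\qquad 0\le j<k\le d.
\end{equation}
See~\cite[Theorem~4.8]{GKZ} for a proof. For $k\le j$ the sum equals $f_j(P)$.

Godland, Kabluchko and Zaporozhets~\cite[Theorem~4.1]{GKZ} used~\eqref{eq:gr} to compute the expectation of this sum for the Gaussian polytope $\cP_{n,d}$. Their formula holds for all values of the parameters. If $d$ grows with $n$, its terms may be exponentially large, and they could conceivably be dominated by rare polytopes. Our aim is to remove the expectation from the formula, with an optimal uniform error, in the whole range of parameters.

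For fixed $d$, variance bounds for $f_j(\cP_{n,d})$ are due to Hug and Reitzner~\cite{HR}, the central limit theorem to B\'ar\'any and Vu~\cite{BV}, and variance asymptotics to Calka and Yukich~\cite{CY}. For growing $d$, the expected face numbers were studied in~\cite{VS,DT,BLR}. Below the threshold of Vershik and Sporyshev~\cite{VS} and Donoho and Tanner~\cite{DT}, almost all $(j+1)$-subsets span faces, so that concentration follows from the first moment. Above it, Rademacher and Shu~\cite{RS} gave an exponential lower bound for the number of facets which holds with high probability, and Leroux and Rademacher~\cite{LR} studied the expected number of pairs of disjoint facets. For random cones with $n-d$ and $d-j$ fixed, Kabluchko~\cite{Ka} found the limit law of the face numbers. We are not aware of an earlier concentration result which is uniform in $d$ and $j$.

\subsection{Outline of the paper}
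Section~\ref{sec:prelim} contains definitions and known facts. In Section~\ref{sec:main} we state the results and reduce them to a theorem on face numbers. Section~\ref{sec:two} provides a two-point formula for faces, which is used in Section~\ref{sec:bulk} when both $d$ and $n-d$ exceed a power of $\log n$. The two remaining ranges are treated in Section~\ref{sec:boundary}.

\section{Grassmann angles and Gaussian polytopes}\label{sec:prelim}
\subsection{Notation}
We write $[n]=\{1,\dots,n\}$ and $\ell=\log n$. The standard normal density and distribution function are $\varphi$ and $\Phi$. Positive constants $c,C$ may change from line to line and are absolute unless stated otherwise. For a linear subspace $M$, we denote by $P_M$ the orthogonal projection onto $M$ and by $\mathsf g_M$ the standard Gaussian measure on $M$. We put $\hz=z/|z|$. A Dirac factor $\delta_0(u(x))$ means integration over $\{u=0\}$ with the coarea weight $1/|\nabla u|$, and similarly for several factors.

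\subsection{Angles}
The $k$-th \emph{Grassmann angle} $\gamma_k(T)$ of a polyhedral cone $T\subset\R^d$ is the probability that a uniform subspace of codimension $k$ meets $T\setminus\{0\}$. If $T$ is not a subspace, its \emph{conic intrinsic volumes} satisfy
\begin{equation}\label{eq:crofton}
\gamma_k=2(\upsilon_{k+1}+\upsilon_{k+3}+\dots),\qquad \upsilon_k=\tfrac12(\gamma_{k-1}-\gamma_{k+1}),\qquad\gamma_{-1}:=1;
\end{equation}
see~\cite[Section~6.5]{SW}. The squared length of the metric projection of a standard Gaussian vector onto $T$ is a mixture of the laws $\chi^2_k$ with weights $\upsilon_k(T)$; see~\cite{MT}. The \emph{tangent cone} $T_F(P)$ is the positive hull of $P-x$, where $x$ is in the relative interior of $F$. The internal and external angles at a $j$-face $F$ are $\frac12\gamma_{d-1}(T_F(P))$ and $\upsilon_j(T_F(P))$.

\subsection{Gaussian polytopes}
Let $X_1,X_2,\dots$ be independent standard Gaussian vectors in $\R^d$, and let $\cP_{n,d}=\conv(X_1,\dots,X_n)$, $n>d$. This polytope is a.s.\ simplicial, and we identify its faces with subsets of $[n]$. As in~\cite{GKZ}, let $\sext nk$ and $\sint nk$ be the external and internal angle sums of the regular $n$-vertex simplex at its $k$-vertex faces, both being $0$ for $k\notin[n]$. Put
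\[
m_{n,d,j}=2\sum_{l\ge0}\sext{n}{d-2l}\sint{d-2l}{j+1}.
\]
This vanishes for $j\ge d$. For $j<d$ it equals $\E f_j(\cP_{n,d})$ by~\cite{AS,BaV}, and it is non-decreasing in $n$ by~\cite{KT}. For fixed $d\ge2$ and $n\to\infty$,
\begin{equation}\label{eq:fixed}
m_{n,d,j}\asymp\ell^{(d-1)/2}\asymp\Var f_j(\cP_{n,d}),
\end{equation}
and the standardized face numbers are asymptotically normal~\cite{AS,HR,BV}. Wendel's formula~\cite[Theorem~8.2.1]{SW} states that $\P[0\in\cP_{n,d}]=\P[\mathrm{Bin}(n-1,\frac12)\ge d]$.

We need two elementary facts. In a simplicial $d$-polytope, a face with $s<d$ vertices lies in at least $d-s$ faces with $s+1$ vertices. By double counting,
\begin{equation}\label{eq:lym}
f_{s-1}\Big/\binom ds\quad\text{is non-decreasing in }s\in[d].
\end{equation}
Next, fix a center $o$ and a generic vector $v$. If $I$ is a facet and $G\subset I$, call $(G,I)$ \emph{marked} if $v=\sum_{i\in I}\lambda_i(X_i-o)$ with $\lambda_i>0$ for $i\in I\setminus G$. If $o$ is an interior point, then every face $G$ belongs to exactly one marked pair. Indeed, a relative interior point of $G$, moved slightly in direction $v$, enters the cone with apex $o$ over exactly one facet. This is the decomposition familiar from line shellings~\cite[Chapter~8]{Zi}.

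\section{Main results}\label{sec:main}
\subsection{Sums of Grassmann angles}
Write
\[
S_{j,k}=\sum_{F\in\cF_j(\cP_{n,d})}\gamma_k(T_F(\cP_{n,d})).
\]
Theorem~4.1 of~\cite{GKZ} says that $\E S_{j,k}=m_{n,d,j}-m_{n,k,j}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n>d>j\ge0$ and $0\le k\le d$,
\[
\E\,\big|S_{j,k}-(m_{n,d,j}-m_{n,k,j})\big|\le\frac{C}{(\log n)^{1/4}}\,m_{n,d,j}.
\]
The factor $(\log n)^{-1/4}$ cannot be replaced by one of smaller order.
\end{theorem}

Thus $S_{j,k}/\E S_{j,k}\to1$ in $L^1$ whenever $n\to\infty$ and $m_{n,k,j}/m_{n,d,j}$ stays away from $1$. For external angles no such condition is needed.

\begin{corollary}\label{cor:ext}
For all $n>d>k\ge j\ge0$,
\[
\E\,\Big|\sum_{F\in\cF_j(\cP_{n,d})}\upsilon_k(T_F(\cP_{n,d}))-\sext n{k+1}\sint{k+1}{j+1}\Big|\le\frac{C}{(\log n)^{1/4}}\,m_{n,k+1,j}.
\]
In particular, the sum of the external angles at the $j$-faces, divided by $\sext n{j+1}$, tends to $1$ in $L^1$ as $n\to\infty$, uniformly in $d$ and $j$.
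\end{corollary}

One might hope for a small relative error in all cases. This is false.

\begin{proposition}\label{prop:counter}
For the Gaussian simplex $\cP_{d+1,d}$, we have $S_{0,d-1}/\E S_{0,d-1}\to0$ in probability as $d\to\infty$.
\end{proposition}

We do not determine exactly which of the sums with $\E S_{j,k}=o(m_{n,d,j})$ have a small relative error.

\subsection{Method of proof}
The main work lies in the following result.

\begin{theorem}\label{thm:faces}
For every $R>0$ there are $d_R$ and $C_R$ such that for all $n>d\ge d_R$ and $0\le j<d$,
\[
\E\,\big|f_j(\cP_{n,d})/m_{n,d,j}-1\big|\le C_R(\log n)^{-R}.
\]
For $R=1/4$ one can take $d_R=1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:ext} assuming Theorem~\ref{thm:faces}]
The polytope $\Pi_k\cP_{n,d}$ is distributed as $\cP_{n,k}$. For $k>j$, Jensen's inequality therefore gives
\[
\E\,\big|\E[f_j(\Pi_k\cP_{n,d})\mid\cP_{n,d}]-m_{n,k,j}\big|\le C\ell^{-1/4}m_{n,k,j}.
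\]
By~\eqref{eq:gr}, $m_{n,k,j}$ is non-decreasing in $k<n$. Both estimates now follow from~\eqref{eq:gr} and~\eqref{eq:crofton}. For external angles, note that $m_{n,j+1,j}=2\sext n{j+1}$. For $d=2$ and $j=k=0$, the central limit theorem and~\eqref{eq:fixed} show that the error is at least $c\ell^{-1/4}m_{n,2,0}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Up to translation, $\cP_{d+1,d}$ is the image of a regular simplex with edge length $\sqrt2$ under a Gaussian $d\times d$ matrix $\Gamma$. Let $T$ be the set of unit vectors in the union of the $d+1$ tangent cones at the vertices of the regular simplex. These cones have disjoint interiors. Let $v$ be an independent Gaussian vector and let $w$ be the direction of $\Gamma^{-1}v$. With respect to the normalized spherical measure,
\[
\tfrac12S_{0,d-1}=\P[w\in T\mid\Gamma]=\int_T|\det\Gamma|\,|\Gamma u|^{-d}\,\dd u,\qquad \tfrac12\E S_{0,d-1}=|T|.
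\]
Size-biasing thus amounts to conditioning on $w\in T$. By rotational invariance, $w$ is uniform and independent of the singular values of $\Gamma$ and of $|\Gamma w|\sim\chi_1$. Hence, with conditional probability tending to $1$, we have $|\Gamma w|\le\log d$, $\|\Gamma\|\le3\sqrt d$ and $|\det\Gamma|\ge(cd)^{d/2}$.

A uniform point in a facet of the regular simplex has mean square distance at most $1/d$ from the center of the facet. So all but a fraction $o(1)$ of each of the $d+1$ parts of $T$ lies within distance $d^{-1/3}$ of its axis. Integrating over the part containing $w$, we obtain
\[
S_{0,d-1}/\E S_{0,d-1}\ge(cd)^{d/2}(7d^{1/6})^{-d}/(2d+2)\longrightarrow\infty
\]
with conditional probability tending to $1$. If the size-biased versions of non-negative variables with mean $1$ tend to infinity in probability, then the variables tend to $0$ in probability.
\end{proof}

From now on $n$ is large, and we abbreviate
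\[
f=f_j(\cP_{n,d}),\qquad m=m_{n,d,j},\qquad s=j+1,\qquad r=d-s.
\]
Let $\E^*$ refer to the size-biased law of $f$. For $Y=f/m$ we have $\E\frac{(Y-1)^2}{1+Y}=2-4\E^*\frac1{1+Y}$. The Cauchy--Schwarz inequality and the bound $4/(1+y)\ge3-\min(y,3)$ give
\begin{equation}\label{eq:bias}
(\E|f/m-1|)^2\le2\big(\E^*\min(f/m,3)-1\big).
\end{equation}
It therefore suffices to show that conditioning on one face hardly increases the number of faces.

\section{A two-point formula for faces}\label{sec:two}
\subsection{Random subspaces}
For $k$-dimensional subspaces $L,U$ of an $N$-dimensional Euclidean space, let $\cos(L,U)=|\det(P_U|_L)|$. If $L$ is uniform, then $\E\cos^2(L,U)=\binom Nk^{-1}$.

\begin{lemma}\label{lem:one}
Let $L$ be a uniform $d$-dimensional subspace of a Euclidean space $V$, where $d\ge2$. Let $M^\perp\subset K$ be subspaces of dimensions $d-1$ and $d+1$, and put $E=M\cap K$. One can choose random generators $z$ of $L\cap M$ and $w$ of $L^\perp\cap K$, with independent uniform signs, whose joint law is
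\[
\nu(\dd z,\dd w)=\pi\,|P_Ez|\,|P_Ew|\,\delta_0(\ip zw)\,\mathsf g_M(\dd z)\,\mathsf g_K(\dd w).
\]
Given $(z,w)$, we have $L=\R z\oplus L_1$, where $L_1\subset\{z,w\}^\perp$ has density proportional to $\cos^2(L_1,U)$ with $U=K\cap\{z,w\}^\perp$.
\end{lemma}

\begin{proof}
Let $L$ be the image of a Gaussian map $X:\R^d\to V$. Let $u$ be a unit vector in $\ker P_{M^\perp}X$ with a random sign. Then $z=Xu$ has law $\mathsf g_M$ and is independent of $Y=X|_{u^\perp}$. By the linear Blaschke--Petkantschin formula~\cite[Theorem~7.2.1]{SW}, $Y$ is Gaussian weighted by $|\det P_{M^\perp}Y|$.

Write $K'=K\cap z^\perp=M^\perp\oplus\R e$ with a unit vector $e\in E$. Let $\hw\in K'$ be a unit normal to the image of $P_{K'}Y$, with a random sign. The weight equals $|\ip{\hw}e|\,|\det P_UY|$. By a second use of the same formula, $\hw$ has density proportional to $|\ip{\hw}e|$, and given $\hw$ the map $Y$ is Gaussian with values in $\hw^\perp$, weighted by $(\det P_UY)^2$. This gives the law of $L_1$, the image of $P_{z^\perp}Y$. Finally, give $w$ an independent $\chi_{d+1}$ length. Then $P_{M^\perp}w$ is standard Gaussian and $\ip we$ is an independent $\pm\chi_2$ variable, which is the conditional law under $\nu$.
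\end{proof}

\begin{lemma}\label{lem:cos}
Let $U,U',L$ be $k$-dimensional subspaces of $\R^N$, with $L$ uniform. If $P_UP_{U'}$ has rank at most $k-t$, where $t\ge0$, then
\[
\binom Nk^2\E[\cos^2(L,U)\cos^2(L,U')]\le\frac{(k+1)(k+2)}{(t+1)(t+2)}\cdot\frac{(N-k+1)(N-k+2)}{(N+1)(N+2)}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the image of a Gaussian $N\times k$ matrix $Y$. Each of $U,U'$ contains a $t$-dimensional subspace orthogonal to the other. Integrate out the corresponding rows of $P_UY$ and $P_{U'}Y$, and apply the Cauchy--Schwarz inequality to the remaining ones. This yields
\[
\E[(\det P_UY)^2(\det P_{U'}Y)^2]\le t!^2\prod_{i=t+1}^ki(i+2).
\]
Since $L$ is independent of $Y^\top Y$, it remains to divide by $\E(\det Y^\top Y)^2=\prod_{i=N-k+1}^Ni(i+2)$.
\end{proof}

\subsection{The size-biased polytope}
Assume that $d\ge3$. Let $\bar X$ be the mean of $X_1,\dots,X_n$, and put $V=\{x\in\R^{n+2}:x_1+\dots+x_n=0\}$. Then
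\[
L=\big\{(\ip{X_1-\bar X}u,\dots,\ip{X_n-\bar X}u,\ip{X_{n+1}}u,\ip{X_{n+2}}u):u\in\R^d\big\}
\]
is a uniform subspace of $V$. For a $d$-set $I\subset[n]$, Lemma~\ref{lem:one} applies to
\[
M_I=\{z\in V:z\text{ is constant on }I\},\quad K_I=\{w\in V:w\text{ is constant on }[n]\setminus I,\ w_{n+2}=0\}.
\]
Call the resulting law $\nu_I$. Let $h$ be the value of $z$ on $I$, and let $-g$ be the value of $w$ on $[n]\setminus I$. A pair $(G,I)$ with $|G|=s$ is marked for $o=\bar X$ and $v=X_{n+1}$ exactly if, for one of the four choices of signs,
\begin{equation}\label{eq:cone}
z_i<h\ \ (i\in[n]\setminus I),\qquad w_i>-g\ \ (i\in I\setminus G),\qquad w_{n+1}<0.
\end{equation}
Let $\Lambda$ be the law of $(G,I,z,w)$ when $(G,I)$ is uniform and $(z,w)$ has law $\nu_I$ conditioned on~\eqref{eq:cone}. Sampling from $\Lambda$, and then sampling $L_1$ as in Lemma~\ref{lem:one}, realizes the size-biased law of $f$.

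We count the faces of this polytope using the direction $X_{n+2}$. Primes denote the corresponding objects, in which the coordinates $n+1$ and $n+2$ exchange their roles. Thus $\Lambda'$ is a law of $(G',J,z',w')$.

For orthonormal vectors $e_1,e_2$ and a subspace $W$, put
\[
D_W(e_1,e_2)=|P_We_1|^2|P_{W^\perp}e_2|^2+\ip{P_We_1}{e_2}^2=|P_We_1|^2\big(1-|P_{W\cap e_1^\perp}e_2|^2\big)\le1.
\]

\begin{proposition}\label{prop:two}
Let $J\ne I$. Under the size-biased law, given $(G,I,z,w)$, the generators $z',w'$ belonging to $J$ can be normalized so that their law is
\[
2\pi\cJ\exp\big(\tfrac12\ip{\hz}{z'}^2+\tfrac12\ip{\hw}{w'}^2\big)\,\delta_0(\ip{\hw}{z'})\,\delta_0(\ip{\hz}{w'})\,\nu_J'(\dd z',\dd w'),
\]
where
\begin{equation}\label{eq:J}
\cJ\le\sqrt{D_M(\hw,\hz)D_K(\hz,\hw)}\cdot\frac{|P_M\hw|\,|P_K\hz|}{|P_{K^\perp}\hw|\,|P_{M^\perp}\hz|}\cdot D_U\Big(\frac{\tilde z}{|\tilde z|},\frac{\tilde w}{|\tilde w|}\Big)\frac{d(n-d+1)}{(t+1)^2}.
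\end{equation}
Here $M=M_J$, $K=K_J'$, $U=K_I\cap\{z,w\}^\perp$ and $t=\max(0,|I\setminus J|-14)$, while $\tilde z,\tilde w$ are the projections of $z',w'$ onto $\{z,w\}^\perp$. Moreover, $|\tilde z|+|\tilde w|>n$ has probability at most $\eee^{-cn^2}$.
\end{proposition}

\begin{proof}
Let $P$ be the projection onto $V_1=\{z,w\}^\perp$. It is injective on $M\cap w^\perp$ and on $K\cap z^\perp$, because a.s.\ $z\notin M$ and $w\notin K$. Call the images $\tilde M$ and $\tilde K$. Their orthogonal complements in $V_1$ are $P(M^\perp\cap z^\perp)\subset\tilde K$ and $P(K^\perp\cap w^\perp)$.

Suppose first that $L_1$ is uniform. Lemma~\ref{lem:one}, applied to $L_1,\tilde M,\tilde K$ in $V_1$, gives the law of $(\tilde z,\tilde w)$. The pull-back of $\mathsf g_{\tilde M}$ is
\[
\sqrt{2\pi D_M(\hw,\hz)}\,\eee^{\ip{\hz}{z'}^2/2}\,\delta_0(\ip{\hw}{z'})\,\mathsf g_M(\dd z'),
\]
and symmetrically for $\mathsf g_{\tilde K}$. Also, $\ip{\tilde z}{\tilde w}=\ip{z'}{w'}$. With $E=M\cap K$ and $\tilde E=\tilde M\cap\tilde K$,
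\[
|P_{\tilde E}\tilde z|^2\le\dist(z',K^\perp\cap w^\perp)^2=|P_Ez'|^2+\frac{\ip{P_Ez'}{\hw}^2}{|P_{K^\perp}\hw|^2}\le|P_Ez'|^2\frac{|P_M\hw|^2}{|P_{K^\perp}\hw|^2},
\]
and symmetrically for $\tilde w$. This accounts for the first two factors in~\eqref{eq:J}.

It remains to multiply by the conditional mean, given $(\tilde z,\tilde w)$, of the true density $\binom{n-1}{d-1}\cos^2(L_1,U)$ of $L_1$. By Lemma~\ref{lem:one}, $L_1=\R\tilde z\oplus L_2$, where $L_2$ has density $\binom{n-3}{d-2}\cos^2(L_2,U')$ in $V_2=V_1\cap\{\tilde z,\tilde w\}^\perp$, and $U'=\tilde K\cap V_2$. Let $U''$ be the projection of $U\cap\tilde z^\perp$ onto $V_2$. Computing the determinant in two steps gives
\[
\cos^2(L_1,U)=D_U(\tilde z/|\tilde z|,\tilde w/|\tilde w|)\cos^2(L_2,U'').
\]
The spaces $U''$ and $U'$ lie in $\R^I$ and $\R^J$, respectively, each enlarged by at most six vectors. Hence $P_{U'}P_{U''}$ has rank at most $|I\cap J|+12$. Lemma~\ref{lem:cos} with $N=n-3$ and $k=d-2$ yields the remaining factors in~\eqref{eq:J}. Their product is at most $n^2$, so the last assertion follows from the tails of the $\chi$ distributions.
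\end{proof}

\section{Large dimension and large codimension}\label{sec:bulk}
Put $\delta=d/n$, $\bd=1-\delta$, $\mu=n\delta\bd$ and $\eta=\mu^{-1/10}$. In this section, $a\lesssim b$ and $a=\tO(b)$ mean that $|a|\le\ell^Cb$.

\begin{proposition}\label{prop:bulk}
We have $\E|f/m-1|\lesssim\mu^{-1/20}$.
\end{proposition}

We may assume that $\mu$ exceeds a sufficiently large fixed power of $\ell$, since otherwise the claim is trivial.

\subsection{The threshold}
Define $h_0>0$ by $\varphi(h_0)/(h_0\Phi(h_0))=\delta/\bd$. Then $h_0\le\sqrt{2\ell}$, $\bd\lesssim h_0\lesssim\bd$ and $\varphi(h_0)\lesssim\delta$. The function $\psi(q)=q\Phi(-q)/\varphi(q)$ satisfies
\[
1-\psi(q)=\int_0^\infty x\eee^{-qx-x^2/2}\dd x,\qquad\psi'(q)=\int_0^\infty x^2\eee^{-qx-x^2/2}\dd x.
\]
Put $s_*=d(1-\psi(h_0))$, so that $s_*\gtrsim d$ and $d-s_*\lesssim\mu$. The next lemma is a standard estimate below the threshold; compare~\cite{ALMT}.

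\begin{lemma}\label{lem:neigh}
There is $C_*$ such that, for $s\le s_*-\ell^{C_*}\sqrt\mu$, a given $s$-set $G$ is a face with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
Subsets of faces are faces, so we may take the largest such $s$. Let $T\subset\R^n$ be the tangent cone of the standard simplex at $G$, and let $N$ have law $(\upsilon_k(T))_k$. By~\cite[Proposition~5.3]{GKZ}, $G$ fails to be a face with probability $\gamma_d(T)\le2\P[N\ge d]$. The polar cone of $T$ contains all vectors equal to $h_0$ on $G$ and at most $h_0$ elsewhere. Thus $\chi^2_N$ is stochastically dominated by $\sum_{i\in G}(\xi_i-h_0)^2+\sum_{i\notin G}(\xi_i-h_0)_+^2$, with independent standard normal $\xi_i$. Comparing exponential moments at $t/2$, where $t=\mu^{-1/2}$, gives
\[
\P[N\ge d]\le(1-t)^{r/2}\eee^{sth_0^2/(2-2t)}\big(\E\eee^{t(\xi_1-h_0)_+^2/2}\big)^{n-s}\le\exp\big(\tfrac t2a(s)+\tO(t^2\mu)\big),
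\]
where $a(s)=sh_0^2+(n-s)\E(\xi_1-h_0)_+^2-(d-s)$. Now $\E(\xi_1-h_0)_+^2=(1+h_0^2)\Phi(-h_0)-h_0\varphi(h_0)\le\frac12$. It follows that $a(s_*)=0$ and $a'\ge\frac12$, and it remains to choose $C_*$ large.
\end{proof}

This proves Proposition~\ref{prop:bulk} for such $s$, so assume that $s>s_*-\ell^{C_*}\sqrt\mu$. Then $s\gtrsim d$ and $r\lesssim\mu$. By~\eqref{eq:lym} and Lemma~\ref{lem:neigh} for sets of size $\lfloor s_*/2\rfloor$,
\begin{equation}\label{eq:diag}
m\Big/\binom ds\ge\tfrac12(n/d)^{\lfloor s_*/2\rfloor}\ge n.
\end{equation}
Define $q_0\ge0$ by $\psi(q_0)=r/d$, and put $\kappa=\min(q_0/h_0,1-\mu^{-1/2})$. Since $q_0\lesssim1$ and $\psi(q_0)\le\psi(h_0)+\tO(\sqrt\mu/d)$,
\begin{equation}\label{eq:q0}
0\le q_0-\kappa h_0\lesssim\bd/\sqrt\mu.
\end{equation}

\subsection{An inequality for one coordinate}
For a pair satisfying~\eqref{eq:cone}, use the coordinates
\[
x_i=h-z_i,\quad\lambda_i=w_i+g\quad(i\in[n]),\qquad\zeta=z_{n+1},\quad\omega=-w_{n+1},\quad y=z_{n+2}.
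\]
Then $h$ and $g$ are the averages $\bar x$ and $\bar\lambda$, and $\ip zw=nhg-\zeta\omega$. Each index $i\in[n]$ has one of three \emph{types}:
\begin{itemize}
\item type $0$, for $i\notin I$: here $x_i>0$ and $\lambda_i=0$;
\item type $1$, for $i\in I\setminus G$: here $x_i=0$ and $\lambda_i>0$;
\item type $2$, for $i\in G$: here $x_i=0$ and $\lambda_i\in\R$.
\end{itemize}
Give the types the weights $c_0=1$, $c_1=\kappa$ and $c_2=\varphi(\kappa h_0)(1-\psi(\kappa h_0))/h_0$. On each assignment of types with counts $(n-d,r,s)$, the law $\Lambda$ is
\begin{equation}\label{eq:Lambda}
Z^{-1}c_1^rc_2^s\,|P_Ez||P_Ew|\,\delta_0(nhg-\zeta\omega)\,\eee^{-(|z|^2+|w|^2)/2}\,\dd x\,\dd\lambda\,\dd y\,\dd\zeta\,\dd\omega.
\end{equation}
Here $Z$ is a normalizing constant, $0^0=1$, $|P_Ez|^2=\zeta^2+h^2d/\bd$ and $|P_Ew|^2=\omega^2+g^2n\bd/\delta$.

Let $Q_{\alpha,\beta}$ be the probability law of a type $\tau$ and a point $(x,\lambda)$ of that type, with density $c_\tau\eee^{px-q\lambda-(x^2+\lambda^2)/2}/F$, where $p=\alpha+\kappa\beta$ and $q=\kappa\alpha+\beta$. Thus
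\[
F=F_0(p)+F_1(q),\qquad F_0(p)=\frac{\Phi(p)}{\varphi(p)},\qquad F_1(q)=\frac{\kappa\Phi(-q)+c_2}{\varphi(q)}.
\]
We have $F_0'=1+pF_0$, $F_1'=-\kappa+qF_1$ and $F_1(\kappa h_0)=1/h_0$. Under $Q_{h_0,0}$, the types therefore have probabilities $\bd$, $\delta\psi(\kappa h_0)$ and $\delta(1-\psi(\kappa h_0))$, and
\begin{equation}\label{eq:mom}
\E x=h_0,\qquad\E x^2=\bd+h_0^2,\qquad\E\lambda=0,\qquad\E\lambda^2=\delta.
\end{equation}
The next lemma is what makes strongly correlated pairs of faces negligible.

\begin{lemma}\label{lem:site}
Let $\Psi(\alpha,\beta)=\log F-\frac12(\alpha^2+2\kappa\alpha\beta+\beta^2)$ and $\Psi_0=\Psi(h_0,0)$. For all real $\alpha,\beta$,
\[
\Psi_0-\Psi(\alpha,\beta)\gtrsim\mu^{-1/2}\Big(\delta\min\{(\alpha-h_0)^2,\ell^{-2}\}+\bd\min\{\beta^2,\ell^{-2}\}\mathbf 1_{\{|\alpha-h_0|\le1/\ell\}}\Big),
\]
and the left-hand side is non-negative.
\end{lemma}

\begin{proof}
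The formulas for $F_0'$ and $F_1'$ give
\[
\partial_\beta\Psi(\alpha,\beta)=-(1-\kappa^2)\beta\,\frac{F_0}{F},\qquad\partial_\alpha\Psi(\alpha,0)=(1-\kappa^2)\frac{1-\alpha F_1(\kappa\alpha)}{F}.
\]
The function $\alpha F_1(\kappa\alpha)=\psi(\kappa\alpha)+c_2\alpha/\varphi(\kappa\alpha)$ is increasing on $\R$ and equals $1$ at $h_0$. So $\Psi(\alpha,\cdot)$ decreases away from $0$, and $\Psi(\cdot,0)$ decreases away from $h_0$. If $|\alpha-h_0|,|\beta|\le1/\ell$, then $F\asymp1/(\delta h_0)$ and $F_0/F\asymp\bd$, and the derivative of $\alpha F_1(\kappa\alpha)$ is at least $c_2/\varphi(\kappa\alpha)\gtrsim1/h_0$. Integrate, using $1-\kappa^2\ge\mu^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:Z}
We have $Z\ge\exp(n\Psi_0-\ell^C)$.
\end{lemma}

\begin{proof}
The density of $c_1^rc_2^s\exp(-\frac12\sum_{i\le n}(z_i^2+w_i^2))\,\dd x\,\dd\lambda$ with respect to $Q_{h_0,0}^{\otimes n}$ is
\[
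\exp\big(n\Psi_0+\tfrac n2(h-h_0)^2+\tfrac n2g^2+\kappa h_0ng\big).
\]
If $|h-h_0|\le h_0/2$ and $|ng|\le1$, the integral over $y,\zeta,\omega$ in~\eqref{eq:Lambda} is at least $\exp(-\ell^C)$. So it suffices to show that these two events, together with the correct type counts, have probability at least $\exp(-\ell^C)$ under $Q_{h_0,0}^{\otimes n}$.

The counts have probability at least $(n+1)^{-3}\eee^{-dH}$, where $H$ is the relative entropy of the Bernoulli law with parameter $\psi(q_0)$ with respect to that with parameter $\psi(\kappa h_0)$. Either $H=0$, or $\kappa\ge1/2$. In the latter case, the chi-square bound for $H$ and~\eqref{eq:q0} give $dH\lesssim1$.

Given the types, $h$ and $g$ are independent. The variable $h$ has mean $h_0$ and variance at most $\bd/n=o(h_0^2)$. If the parameter $q=\kappa h_0$ is replaced by $q_0$, then $ng=\sum\lambda_i$ is log-concave with mean $0$ and variance at most $d$, so $|ng|\le1$ has probability at least $c/\sqrt d$. Changing the parameter back costs at most a factor $C\exp(d(q_0-\kappa h_0)^2/2)\le\exp(\ell^C)$.
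\end{proof}

\subsection{Localization}
Call $(z,w)$ \emph{normal} if its coordinates with indices $n+1$ and $n+2$ are $\tO(\mu^{1/4})$, and the averages of $x_i,x_i^2,\lambda_i,\lambda_i^2$ differ from the values in~\eqref{eq:mom} by at most $\eta\bd,\eta\bd,\eta\delta,\eta\delta$, respectively. Call it \emph{balanced on} a $d$-set $S\subset[n]$ if the four numbers
\[
\sum_{i\in S}x_i-dh_0,\qquad\sum_{i\in S}x_i^2-\mu-dh_0^2,\qquad\sum_{i\in[n]\setminus S}\lambda_i,\qquad\sum_{i\in[n]\setminus S}\lambda_i^2-\mu
\]
have modulus at most $2\eta\mu$. Suppose that both properties hold. Let $M=M_S$, let $K$ be $K_S$ or $K_S'$, and let $E=M\cap K$. Then
\begin{equation}\label{eq:proj}
\begin{gathered}
\frac{|z|^2}{n-d},\quad\frac{|w|^2}{d},\quad\frac{|P_{M^\perp}z|^2}{\mu},\quad\frac{|P_{K^\perp}w|^2}{\mu}\quad\text{are all }1+\tO(\eta),\\
|P_Ez|^2+|P_Ew|^2+|\ip{P_{M^\perp}z}w|\lesssim\eta\mu.
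\end{gathered}
\end{equation}
Indeed, $P_{M^\perp}$ restricts a vector to $S$ and subtracts its mean there. Apart from one extra coordinate, $P_{K^\perp}$ does the same on $[n]\setminus S$, and $|P_Ez|^2=(\sum_Sz_i)^2/\mu$. Finally, $\ip{P_{M^\perp}z}w=(\sum_Sx_i)(\sum_S\lambda_i)/d$, because $x_i\lambda_i=0$.

Call a normal pair \emph{regular} if $|z_i|+|w_i|\lesssim1$ for $i\ne n+1$, and if $\omega$ and all differences $|z_i-z_k|$, with distinct $i,k\in[n]$ not both in $I$, are at least $\exp(-\ell^C)$. For a regular pair,
\begin{equation}\label{eq:deloc}
\hz_i^2\lesssim\frac\delta\mu,\quad\hw_i^2\lesssim\frac{\bd}\mu\quad(i\ne n+1),\qquad\hz_{n+1}^2\lesssim\frac\delta{\sqrt\mu},\quad\hw_{n+1}^2\lesssim\frac{\bd}{\sqrt\mu}.
\end{equation}

Fix a regular pair. By~\eqref{eq:diag}, the marked pairs with $J=I$ contribute at most $1/n$ to $f/m$. For the others we use Proposition~\ref{prop:two}. There are at most $3^n$ pairs $(G',J)$, so we may discard the event $|\tilde z|+|\tilde w|>n$. On its complement, regularity gives $|z'|+|w'|\le\exp(\ell^C)$. Linearizing the two squares in the exponent by Gaussian integrals, we obtain
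\begin{equation}\label{eq:I}
\E^*[f/m\mid G,I,z,w]\le\frac2n+\Big(1+\frac1n\Big)\int\cJ\,\eee^{-(A^2+B^2)/2}\,\mathcal W\;\dd A\,\dd B\,\dd\Lambda',
\end{equation}
where
\[
\mathcal W=\eee^{A\ip{\hz}{z'}+B\ip{\hw}{w'}}\,\delta_0(\ip{\hw}{z'})\,\delta_0(\ip{\hz}{w'}).
\]
The integral extends over $J\ne I$, $|z'|+|w'|\le\exp(\ell^C)$, $|A-\ip{\hz}{z'}|\le\ell$ and $|B-\ip{\hw}{w'}|\le\ell$.

\begin{lemma}\label{lem:loc}
{\rm(a)} Under $\Lambda$, the pair $(z,w)$ is regular with probability at least $1-1/n$.

{\rm(b)} Let $(z,w)$ be regular. Up to an error $1/n$, the integral in~\eqref{eq:I} can be restricted to the set where $\delta A^2+\bd B^2\lesssim\sqrt\mu$, the pair $(z',w')$ is normal and balanced on $I$, the pair $(z,w)$ is balanced on $J$, and $|I\setminus J|\ge(1-\eta)\mu$.
\end{lemma}

\begin{proof}
We first prove (b). Here $x,\lambda,h,g,\zeta,\omega,y$ denote the coordinates of $(z',w')$. We treat $A,B,h,g,\zeta,\omega$ as outer variables, inserting the factor $\delta_0(\bar x-h)\delta_0(\bar\lambda-g)$. Their range has mass at most $\exp(\ell^C)$, including the factor $\delta_0(nhg-\zeta\omega)$, whose integral over $\zeta,\omega$ has only a logarithmic singularity at $hg=0$. The factors $\cJ$ and $|P_Ez'||P_Ew'|$ are also at most $\exp(\ell^C)$.

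\emph{Step 1: A product measure.} Put $z^\circ=z'-A\hz$ and $w^\circ=w'-B\hw$. The constraints force $\ip{z^\circ}{w^\circ}=0$. Hence the total exponent in~\eqref{eq:I} and~\eqref{eq:Lambda} is
\[
-\tfrac12\big(|z^\circ|^2+|w^\circ|^2\big)=-\tfrac12\sum_{i=1}^{n+2}\big((z_i^\circ)^2+2\kappa z_i^\circ w_i^\circ+(w_i^\circ)^2\big).
\]
For $i\le n$ we have $z_i^\circ=\alpha_i-x_i$ and $w_i^\circ=\lambda_i+\beta_i$, where $\alpha_i=h-A\hz_i$ and $\beta_i=-g-B\hw_i$. Since $x_i\lambda_i=0$, the $i$-th factor together with its type weight equals $\eee^{\Psi(\alpha_i,\beta_i)}Q_{\alpha_i,\beta_i}$. By Lemma~\ref{lem:Z}, the integrand without its Dirac factors is at most $\exp(\ell^C-\Delta)$ times $Q=\bigotimes_iQ_{\alpha_i,\beta_i}$, where
\[
\Delta=\sum_{i\le n}\big(\Psi_0-\Psi(\alpha_i,\beta_i)\big)+\frac{1-\kappa}2\sum_{i>n}\big((z_i^\circ)^2+(w_i^\circ)^2\big).
\]

Given the types, we remove the four inner Dirac factors by integrating out $y$, one variable $x_i$ with $i\notin J$, and two variables $\lambda_k,\lambda_l$ with $k,l\in J$ and $k\notin I$. By regularity, this costs a Jacobian of at most $\exp(\ell^C)$. The conditional densities of $x_i,\lambda_k,\lambda_l$ are also at most $\exp(\ell^C)$. Consequently, we may restrict to $\Delta\lesssim1$.

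\emph{Step 2: The outer variables.} Let $T=\sum_{i\le n}(\alpha_i-h_0)^2\asymp n(h-h_0)^2+A^2$. By~\eqref{eq:deloc}, each summand is $\tO(\delta T/\mu)$. Lemma~\ref{lem:site} gives $\Delta\gtrsim\mu^{-1/2}\min(\delta T,\mu)$. Hence $\delta T\lesssim\sqrt\mu$ and $\max_i|\alpha_i-h_0|\lesssim\mu^{-1/4}$. The second term in Lemma~\ref{lem:site} now applies to all $i$. In the same way it yields $\bd B^2\lesssim\sqrt\mu$ and $\max_i|\beta_i|\lesssim\mu^{-1/4}$. The last term of $\Delta$ shows that the extra coordinates of $z',w'$ are $\tO(\mu^{1/4})$.

\emph{Step 3: The inner variables.} For these outer variables, the type probabilities under $Q_{\alpha_i,\beta_i}$ differ from those under $Q_{h_0,0}$ by factors $1+\tO(\mu^{-1/4})$. The first two conditional moments differ by $\tO(\mu^{-1/4})$. Each remaining condition in (b) concerns a sum of $Q$-independent variables with subexponential norms $\tO(1)$. For some $N\in\{\mu,d,n-d\}$, this sum has variance $\tO(N)$, and its mean lies at distance at least $\eta N/2$ inside the permitted range. By truncation and Bernstein's inequality, a deviation of $\eta N/4$ has $Q$-probability at most $\exp(-\mu^c)$.

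The same bound holds in the presence of the Dirac factors, up to a factor $\exp(\ell^C)$. Indeed, if one of $x_i,\lambda_k,\lambda_l$ exceeds $\mu^{1/4}$ in modulus, then its density is at most $\exp(-c\sqrt\mu)$. Otherwise these three variables change the sums by only $O(\sqrt\mu)$. This proves (b).

For (a), run the same three steps for $\Lambda$, with $A=B=0$ and without $\cJ$ and $\mathcal W$; no regularity is needed for this. We may assume $|z|+|w|\le n$, because~\eqref{eq:cone} has $\nu_I$-probability at least $3^{-n}/4$. The steps give normality. The bounds on single coordinates follow from their Gaussian tails, $y$ being standard normal. Finally, the events $\omega\le\varepsilon$, $x_i\le\varepsilon$ and $|x_i-x_k|\le\varepsilon$, for distinct $i,k\notin I$, contribute at most $\exp(\ell^C)\sqrt\varepsilon$. Take $\varepsilon=\exp(-\ell^{C+1})$.
\end{proof}

On the set in Lemma~\ref{lem:loc}(b), we claim that
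\begin{equation}\label{eq:Jtyp}
\cJ\le(1+\tO(\eta))\,\delta\bd.
\end{equation}
By~\eqref{eq:proj} for $(z,w)$ and $S=J$, the first two factors in~\eqref{eq:J} are $(1+\tO(\eta))\delta\bd$ and $1+\tO(\eta)$. Next, $M_I^\perp\subset U\oplus\R w\subset K_I$ and $z'\perp w$. With $E=M_I\cap K_I$, this implies
\begin{gather*}
|P_U\tilde z|\le|P_{K_I}z'|,\qquad|P_{U^\perp}\tilde w|\le|P_{M_I}w'|,\\
|\ip{P_U\tilde z}{\tilde w}|\le|\ip{P_{M_I^\perp}z'}{w'}|+|P_Ez'||P_Ew'|.
\end{gather*}
The bounds on $A$ and $B$ show that $|\tilde z|/|z'|$ and $|\tilde w|/|w'|$ are $1+\tO(\eta)$. So~\eqref{eq:proj} for $(z',w')$ and $S=I$ gives $D_U\le(1+\tO(\eta))\mu^2/(d(n-d))$. Since $t\ge(1-2\eta)\mu$, we obtain~\eqref{eq:Jtyp}.

\subsection{A local limit estimate}
\begin{lemma}\label{lem:llt}
Let $(z,w)$ be regular and let $\mathcal B$ be the event that it is balanced on $J$. Suppose that $|h-h_0|\le\eta\bd$, $|g|\le\eta\delta$, $|\zeta|+|\omega|\lesssim\mu^{1/4}$ and $T:=1+\delta A^2+\bd B^2\lesssim\sqrt\mu$. Then
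\[
\E_{\Lambda'}[\mathcal W\,\mathbf 1_{\mathcal B}\mid h,g,\zeta,\omega]\le\frac1{2\pi\sqrt{\delta\bd}}\exp\Big(\frac{\bd A^2+\delta B^2}2+\tO(\eta T)\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Removing the conditioning.} Under a law $\P_\circ$, assign the types uniformly with counts $(n-d,r,s)$. Given the types, let the $(x_i,\lambda_i)$ be independent with densities proportional to $\eee^{px-q\lambda-(x^2+\lambda^2)/2}$, and let $y$ be independent and standard normal. Put $z_i'=h-x_i$ and $w_i'=\lambda_i-g$. The conditional law in the lemma is $\P_\circ$ conditioned on the vanishing of $\Sigma_1=\sum_{i\le n}z_i'$ and $\Sigma_2=\sum_{i\le n}w_i'$.

Choose $p,q$ so that $\Sigma_1,\Sigma_2$ are centered. For $(h,g)=(h_0,0)$ the solution is $(h_0,q_0)$. The variances $v_1,v_2$ of these two independent sums satisfy $v_1\asymp n-d$ and $s\le v_2\le d$. Hence $p=h_0+O(\eta)$ and $q=q_0+\tO(\eta)$. The centering equations also give
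\[
p-h=\delta h/\bd-\varphi(p)/\Phi(p)=\tO(\eta\delta),\qquad q+g=\tO(\mu/s)=\tO(\bd).
\]
By integration by parts, $\E_\circ(z_1')^2=\bd+h(p-h)$ and $\E_\circ(w_1')^2=\delta-g(q+g)$. Also, $\E_\circ z_1'w_1'=hg$. So the covariance matrix of $(z_1',w_1')$ is $\operatorname{diag}(\bd,\delta)+\tO(\eta\delta\bd)$. By exchangeability and the bounds on $v_1,v_2$, the covariances between different indices are $\tO(\delta\bd/\mu)$.

\emph{Step 2: The moment generating function.} We claim that, for $a,b\in\mathbb C^n$ with $\varrho=\max_i(|a_i|+|b_i|)\lesssim\mu^{-1/4}$,
\begin{equation}\label{eq:mgf}
\E_\circ\exp\sum_{i\le n}(a_iz_i'+b_iw_i')=\exp\Big(\frac12\E_\circ\Big(\sum_{i\le n}(a_iz_i'+b_iw_i')\Big)^2+\tO(\mu\varrho^3)\Big).
\end{equation}
We use Barvinok's interpolation method. The left-hand side is $1/n!$ times a permanent whose entries are moment generating functions of single indices given their types. On a polydisc $\varrho\le\ell^{-C}$, all entries are within $0.195$ of $1$. By~\cite[Theorem~1.3]{Ba}, the permanent of such a complex matrix is non-zero, so it has an analytic logarithm on this polydisc.

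If $\delta\le1/2$, multiply the $i$-th row by $\eee^{-a_i^2/2}$. The entries of type $0$ become $\eee^{a_i(h-p)-b_ig}\Phi(p-a_i)/\Phi(p)=1+\tO(\delta)$, and only $d\le2\mu$ columns have another type. If $\delta>1/2$, multiply by $\eee^{-b_i^2/2}$ instead. The entries of type $2$ become $\eee^{a_ih-b_i(q+g)}=1+\tO(\bd)$, and only $n-s\lesssim\mu$ columns have another type. In both cases the logarithm, minus a quadratic form, has real part at most $\ell^C\mu$ on the polydisc. The Borel--Carath\'eodory bound for the Taylor coefficients on the complex line through $(a,b)$ gives~\eqref{eq:mgf}.

\emph{Step 3: Fourier inversion.} The conditional expectation in the lemma equals
\begin{equation}\label{eq:fourier}
\frac1{(2\pi)^4}\int_{\R^4}\E_\circ\Big[\eee^{\ii t_1\Sigma_1+\ii t_2\Sigma_2+\ip{A\hz+\ii t_3\hw}{z'}+\ip{B\hw+\ii t_4\hz}{w'}}\,\mathbf 1_{\mathcal B}\Big]\dd t
\end{equation}
divided by the density of $(\Sigma_1,\Sigma_2)$ at $0$; the scalar products are bilinear. Let $\mathcal M$ be the integrand at $t=0$ without the indicator. Put $R_1=(n-d)t_1^2+\bd t_3^2$ and $R_2=dt_2^2+\delta t_4^2$.

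Given the types, the real tilt leaves the variables independent and log-concave, with variances $\gtrsim1$. A log-concave law with variance $v$ has a characteristic function bounded by $(1+cvt^2)^{-1/2}$. On $\mathcal B$ we have
\[
\sum_{i\in[n]\setminus J}(t_1+t_3\hw_i)^2\ge cR_1,\qquad\sum_{i\in J}(t_2+t_4\hz_i)^2\ge cR_2,
\]
and by~\eqref{eq:deloc} the summands are $\tO(R_1/\mu)$ and $\tO(R_2/\mu)$, respectively. By concavity of the logarithm, the integrand has modulus at most
\[
\mathcal M\,\big[(1+R_1/\mu)(1+R_2/\mu)\big]^{-\mu/\ell^C}.
\]
Up to an error $n^{-5}\mathcal M$, we can thus restrict~\eqref{eq:fourier} to a window $R_1+R_2\lesssim1$.

In this window we may drop $\mathbf 1_{\mathcal B}$ with the same error. Indeed, Bernstein's inequality for sampling without replacement gives $\P_\circ[\mathcal B^c]\le\exp(-\mu^{4/5}/\ell^C)$. On the other hand, two assignments of types differ at $\tO(\mu)$ indices, so their tilted weights differ by a factor of at most $\exp(\tO(\mu^{3/4}))$.

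Now apply~\eqref{eq:mgf}, where $\varrho^2\lesssim T/\mu$ by~\eqref{eq:deloc}. The first $n$ coordinates of $\hz$ and of $\hw$ sum to zero, so there are no cross terms with $t_1,t_2$. The coordinates $n+1,n+2$ affect the exponent by $\tO(T\mu^{-1/4})$. Using Step~1 and $\hz\perp\hw$, we find that the integrand equals
\[
\exp\Big(\tfrac12\big(\bd A^2+\delta B^2-v_1t_1^2-v_2t_2^2-\bd t_3^2-\delta t_4^2\big)+\tO(\eta T)\Big).
\]
The same argument in the variables $t_1,t_2$ alone shows that the density of $(\Sigma_1,\Sigma_2)$ at $0$ is $(1+\tO(\eta))/(2\pi\sqrt{v_1v_2})$. Integrating and dividing proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bulk}]
For regular $(z,w)$, combine~\eqref{eq:I}, Lemma~\ref{lem:loc}(b), \eqref{eq:Jtyp} and Lemma~\ref{lem:llt}. This gives
\[
\E^*[f/m\mid G,I,z,w]\le\frac4n+(1+\tO(\eta))\frac{\sqrt{\delta\bd}}{2\pi}\int_{\R^2}\eee^{-(1-\tO(\eta))(\delta A^2+\bd B^2)/2}\,\dd A\,\dd B=1+\tO(\eta).
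\]
The claim follows from Lemma~\ref{lem:loc}(a) and~\eqref{eq:bias}.
\end{proof}

\section{The remaining ranges and the proof of Theorem~\ref{thm:faces}}\label{sec:boundary}
Fix $C_1>0$. In this section, constants and the required size of $n$ may depend on $C_1$.

\subsection{Small codimension}
We use Gale duality for Gaussian samples, as in~\cite{FNP,Ka}.

\begin{proposition}\label{prop:codim}
If $n-d\le\ell^{C_1}$, then $\E|f/m-1|\le Cn^{-1/4}$.
\end{proposition}

\begin{proof}
Put $k=n-d-1$ and $t=n-s$. The case $k=0$ is trivial. The affine dependences of the $X_i$ form a uniform $k$-dimensional subspace of the hyperplane $\sum x_i=0$. So $f$ is distributed as the number of $t$-sets $T$ with $0\in\conv(Y_i-\bar Y:i\in T)$, where $Y_1,\dots,Y_n$ are independent standard Gaussian vectors in $\R^k$.

Suppose that $t\le t_0=4k+\lceil100\ell\rceil$. Relative to independent Gaussian vectors, any $u\le2t_0$ of the vectors $Y_i-\bar Y$ have joint density
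\[
(1-u/n)^{-k/2}\exp\Big(-\frac{|y_1+\dots+y_u|^2}{2(n-u)}\Big)\le1+n^{-1/2}.
\]
Let $p=\P[0\in\conv(Y_1,\dots,Y_t)]$. This event is independent of $\sum_{i\le t}|Y_i|^2$, so the density formula also gives $m\ge(1-n^{-1/2})\binom ntp$.

Consider two $t$-sets of independent Gaussian points with $i$ common points. Given the first set, the hull of the second contains $0$ with probability at most $2^ip$. For $i<k$, this follows from Wendel's formula after projecting along the common points. For $i\ge k$, it follows from $p\ge2^{-k}$. The average of $2^i$ over all pairs of $t$-sets is at most $\eee^{t^2/n}$. Hence $\Var f\le Cn^{-1/2}m^2$.

For $t=t_0$ we have $p\ge1-1/n$. By monotonicity in $t$, it follows that $m\ge(1-2n^{-1/2})\binom nt$ for all $t\ge t_0$. This suffices, since $f\le\binom nt$.
\end{proof}

\subsection{Small dimension}
\begin{proposition}\label{prop:sparse}
There is $d_0$ such that, for $d_0\le d\le\ell^{C_1}$,
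\[
\E|f/m-1|\le C\sqrt{\varepsilon},\qquad\text{where }\varepsilon=\ell^{-d/30}+\eee^{-\sqrt\ell/20}.
\]
\end{proposition}

\begin{proof}
Put $\cL=\log\ell$ and $k=d-s+1$. For a set $S$ of at most $d$ indices, let $D_S$ be the distance from $0$ to $\aff(X_i:i\in S)$. Then $|S|D_S^2\sim\chi^2_{d-|S|+1}$. Write $D=D_{[s]}$. By Stirling's formula,
\begin{equation}\label{eq:chi}
\P[\chi^2_k\ge y]\ge cy^{-1}(y/k)^{k/2}\eee^{-(y-k)/2},\qquad y\ge k.
\end{equation}

\emph{Step 1: The mean.} Given its points, $[s]$ is a face with probability at least $1-n\Phi(-D)$. If $s\le d/(8\ell)$, then $D^2\ge4\ell$ with probability at least $1-n^{-c}$. In this case $m\ge(1-2n^{-c})\binom ns$, and we are done. So assume that $s>d/(8\ell)$. From $m\ge\frac12\binom ns\P[\chi_k^2\ge2s\ell]$ and~\eqref{eq:chi}, we obtain
\begin{equation}\label{eq:mlow}
m\ge\eee^{d/16}\quad\text{if }s<d/\sqrt\ell,\qquad\qquad m\ge\ell^{d/5}\quad\text{if }s\ge d/\sqrt\ell.
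\end{equation}
For the first bound, distinguish the cases $2s\ell<k$ and $2s\ell\ge k$. For the second, apply~\eqref{eq:chi} to faces with $\lceil d/\sqrt\ell\,\rceil$ vertices and use~\eqref{eq:lym}.

\emph{Step 2: Good facets.} Define $H_0$ by $n\Phi(-H_0)=40d\cL$, so that $H_0^2=2\ell-O(\cL)$. Let $I$ be a facet with outer unit normal $u$, lying in the hyperplane $\ip ux=H$. Call it \emph{good} if $H\ge H_0$ and, for every non-empty $S\subset I$, the mean $\bar Y_S$ of the vectors $X_i-Hu$, $i\in S$, satisfies $|\bar Y_S|^2\le40d\cL/|S|$.

By the affine Blaschke--Petkantschin formula~\cite[Theorem~7.2.7]{SW}, the randomly oriented hyperplane through $d$ Gaussian points has height $H\sim N(0,1/d)$. Independently of $H$, the points within it are Gaussian, weighted by the volume of their hull. Thus $\E f_{d-1}=2\binom nd\E\Phi(H)^{n-d}$. For $0\le H\le\sqrt{2\ell}$ and $y=n\Phi(-H)$,
\[
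\binom nd\eee^{-dH^2/2}\Phi(H)^{n-d}\le\frac{(C\sqrt\ell\,y)^d}{d!}\eee^{-y/2}\le(4C\sqrt\ell)^d\eee^{-y/4}.
\]
Negative heights contribute at most $2^{-n/2}$, and heights above $\sqrt{2\ell}$ at most $1$. So $\E f_{d-1}\le\ell^d$, and the heights below $H_0$ contribute at most $\ell^{-3d}$. By the Cauchy--Schwarz inequality for the volume weight and a union bound, the condition on the $\bar Y_S$ fails with probability at most $2^d(2^d\P[\chi^2_{d-1}>40d\cL])^{1/2}\le\ell^{-4d}$. The expected number of bad facets is therefore at most $\ell^{-2d}$.

Let $f'$ count the marked pairs $(G,I)$ with $|G|=s$ and $I$ good, where now $o=0$ and $v=X_{n+1}$. Then $f'\le f$. Since $\P[0\notin\cP_{n,d}]\le2^{-n/2}$, we have $\E(f-f')\le\ell^{-d}$. It suffices to prove that $\E f'^2\le(1+C\varepsilon)m^2$.

Condition on a pair $(G,I)$ being counted by $f'$, and on the points of $I$. The other $n-d$ points are then independent Gaussian vectors conditioned on $\ip ux<H$. We must show that the expected number of $j$-faces $G'$ lying in good facets is at most $(1+C\varepsilon)m$. For each such $G'$, choose a good facet containing it, with normal $u'$ and height $H'$. Put $\vartheta=\ell^{-1/10}$. Call $G'$ \emph{close} if $G'\subset I$ or $\angle(u,u')\le\vartheta$, and \emph{far} otherwise.

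\emph{Step 3: Far faces.} Replace each point outside $I$, independently with probability $\Phi(-H)$, by a Gaussian point conditioned on $\ip ux\ge H$. The result is an unconditioned sample. Consider a far face. The probability that one of its vertices is replaced, or that a new point lies beyond its chosen facet, is at most
\[
d\,\Phi(-H_0)+n\Phi\big(-H_0/\cos(\vartheta/2)\big)\le\exp(-c\ell^{4/5}).
\]
So, up to a factor $1+\varepsilon$, we may count far faces in the unconditioned sample. Those disjoint from $I$ contribute at most $m_{n-d,d,j}\le m$.

Now let $S=G'\cap I$ have $i$ elements, where $1\le i<s$. The mean of its points lies in both facets. Working in the facet of smaller height, say $I$, we get $|\bar Y_S|\ge H\tan(\vartheta/2)$. Since $D_S^2\le H^2+|\bar Y_S|^2$,
\begin{equation}\label{eq:DS}
\ell\le H_0^2\le D_S^2\le d\ell^{1/4}/i.
\end{equation}
Fix such an $S$ and complete it to an $s$-set $G'$ by independent Gaussian points. We claim that
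\begin{equation}\label{eq:shared}
\P[D_{G'}\ge t]\le Cd\ell\,n^i\eee^{-i\ell^{3/4}/8}\,\P[D\ge t],\qquad0\le t\le\sqrt{2\ell}.
\end{equation}
This is trivial if $st^2\le k$ or $t\ge D_S$. Otherwise, project along the directions of the affine hull of $S$. The inverse Wishart law then gives
\[
D_{G'}^{-2}\overset d=D_S^{-2}+|\mathbf 1-\xi/D_S|^2/\chi_k^2,
\]
where $\mathbf 1=(1,\dots,1)$ and $\xi$ is an independent standard Gaussian vector in $\R^{s-i}$. Put $x=t^2/D_S^2$ and $\theta=1-k/(st^2)$. Chernoff's bound yields
\begin{align*}
\P[D_{G'}\ge t]&\le(1-\theta)^{-k/2}\Big[\Big(1+\frac{\theta x}{1-x}\Big)^{-1/2}\exp\Big(-\frac{\theta t^2/2}{1-(1-\theta)x}\Big)\Big]^{s-i}\\
&\le(1-\theta)^{-k/2}\eee^{-s\theta t^2/2}\exp\Big(\frac{\theta t^2}2\Big(i-\frac{(s-i)d}{sD_S^2}\Big)\Big).
\end{align*}
Here we used $\log(1+\theta x/(1-x))\ge\theta x$ and $1+(1-\theta)t^2\ge d/s$. By~\eqref{eq:chi}, the product of the first two factors in the last line is at most $Cd\ell\,\P[D\ge t]$. If $i\le s/2$, then by~\eqref{eq:DS} the last exponent is at most $i\ell(1-\ell^{-1/4}/2)$. If $i>s/2$, then~\eqref{eq:DS} gives $s\le2d\ell^{-3/4}$, whence $\theta\le1-\ell^{-1/4}/8$. This proves~\eqref{eq:shared}.

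Let $\rho(t)$ be the probability that a fixed point of norm $t$ in $\R^k$ lies outside the hull of $0$ and $n-2d$ Gaussian points. This function is non-decreasing, and $\rho(\sqrt{2\ell})\ge\frac12$. Project along the directions of the affine hull of $G'$. We see that $G'$ has a supporting hyperplane of positive height with probability at most
\[
\E\rho(D_{G'})\le2\,\E\rho\big(\min(D_{G'},\sqrt{2\ell})\big).
\]
On the other hand, monotonicity of $m_{n,d,j}$ in $n$ gives $\binom ns\E\rho(D)\le2m$. Integrate~\eqref{eq:shared} against $\dd\rho$, and use $\binom di\binom n{s-i}\le(2d^2/n)^i\binom ns$. The far faces meeting $I$ then contribute at most
\[
Cd\ell\,m\sum_{i\ge1}\big(2d^2\eee^{-\ell^{3/4}/8}\big)^i\le\varepsilon m.
\]

\emph{Step 4: Close faces.} Let $N_i$ be the number of $i$-subsets of the conditioned sample which lie in a supporting hyperplane of that sample with height at least $H_0$ and normal within angle $\vartheta$ of $u$. Put $N_0=1$. There are at most $\sum_{i=0}^s\binom d{s-i}N_i$ close faces.

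We subsample, as in the method of Clarkson and Shor~\cite{CS}. Let $N_i'$ be the same count for $n'=\lfloor n/\cL^2\rfloor$ unconditioned points. Since $\Phi(H)^{n'}\ge\eee^{-Cd/\cL}$,
\[
\E N_i\le(2\cL^2)^i\eee^{Cd/\cL}\,\E N_i',\qquad 1\le i\le s.
\]
For a set $T$ counted by $N_i'$, define $\phi\in[0,\pi/2]$ by $\cos\phi=H_0/D_T$. Let $p_T$ be the point of its affine hull nearest to $0$. Then $\angle(p_T,u)\le\phi+\vartheta$. Given $D_T$ and the event that $T$ is a face, the direction of $p_T$ is uniform. So this angle condition has probability at most $(\sin\phi+\vartheta)^{d-1}$. By~\eqref{eq:lym}, the sets with $\sin\phi\le\sqrt\vartheta$ contribute at most $(2\sqrt\vartheta)^{d-1}2^dm$ to $\E N_i'$.

The other sets contribute at most $\eee^{d/\cL}$. To see this for $i\ge d/\sqrt\ell$, use Chernoff's bound:
\[
n^i\,\P[\chi_d^2\ge iH_0^2(1+\vartheta)]\le\ell^{d/2}\exp(-i\ell^{9/10}/2)\le1.
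\]
For $i<d/\sqrt\ell$, note that $(\sin\phi+\vartheta)^{d-1}$ is at most $Cd\,\eee^{d\sqrt\vartheta}$ times the measure of a spherical cap of radius $\phi$. Given the directions of the affine hull, $\ip{p_T}u$ is centered Gaussian with variance at most $1/i$. The contribution is therefore at most
\[
Cd\,\eee^{d\sqrt\vartheta}n^i\,\P[\ip{p_T}u\ge H_0]\le Cd\,\eee^{d\sqrt\vartheta}\big(n\eee^{-H_0^2/2}\big)^i\le\eee^{d/\cL}.
\]

Altogether, the expected number of close faces is at most
\[
(2\eee\cL^2d/s)^s\,\eee^{Cd/\cL}\big(2(4\ell^{-1/20})^{d-1}m+1\big).
\]
The factor in front of the last bracket is at most $(C\cL^2)^d$, and it is $\eee^{o(d)}$ if $s<d/\sqrt\ell$. In the latter case $d>\sqrt\ell$. By~\eqref{eq:mlow}, the whole expression is at most $C\varepsilon m$ if $d_0$ is large. Together with Step~3, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
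Given $R$, choose $C_1$ so large that Proposition~\ref{prop:bulk} gives the bound $\ell^{-R}$ whenever $\min(d,n-d)\ge\ell^{C_1}$. This is possible because $\mu\ge\frac12\min(d,n-d)$. Propositions~\ref{prop:codim} and~\ref{prop:sparse} cover all other cases with $d\ge\max(d_0,60R)$. Bounded values of $n$ are absorbed into $C_R$. For $R=1/4$, the finitely many remaining dimensions $d\ge2$ are covered by~\eqref{eq:fixed}, and for $d=1$ we have $f=2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} F.~Affentranger and R.~Schneider, Random projections of regular simplices, \emph{Discrete Comput. Geom.} 7 (1992).
\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~B.~McCoy and J.~A.~Tropp, Living on the edge: phase transitions in convex programs with random data, \emph{Inf. Inference} 3 (2014).
\bibitem{BV} I.~B\'ar\'any and V.~Vu, Central limit theorems for Gaussian polytopes, \emph{Ann. Probab.} 35 (2007).
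\bibitem{Ba} A.~Barvinok, Computing the permanent of (some) complex matrices, \emph{Found. Comput. Math.} 16 (2016); arXiv:1405.1303.
\bibitem{BaV} Y.~M.~Baryshnikov and R.~A.~Vitale, Regular simplices and Gaussian samples, \emph{Discrete Comput. Geom.} 11 (1994).
\bibitem{BLR} K.~J.~B\"or\"oczky, G.~Lugosi and M.~Reitzner, Facets of high-dimensional Gaussian polytopes, \emph{J. Geom. Anal.} 34 (2024).
\bibitem{CY} P.~Calka and J.~E.~Yukich, Variance asymptotics and scaling limits for Gaussian polytopes, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{CS} K.~L.~Clarkson and P.~W.~Shor, Applications of random sampling in computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989).
\bibitem{DT} D.~L.~Donoho and J.~Tanner, Counting faces of randomly projected polytopes when the projection radically lowers dimension, \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{FNP} F.~Frick, A.~Newman and W.~Pegden, Youden's demon is Sylvester's problem, \emph{Mathematika} 71 (2025).
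\bibitem{GKZ} T.~Godland, Z.~Kabluchko and D.~Zaporozhets, Angle sums of random polytopes, arXiv:2007.02590.
\bibitem{Gr} B.~Gr\"unbaum, Grassmann angles of convex polytopes, \emph{Acta Math.} 121 (1968).
\bibitem{HR} D.~Hug and M.~Reitzner, Gaussian polytopes: variances and limit theorems, \emph{Adv. in Appl. Probab.} 37 (2005).
\bibitem{Ka} Z.~Kabluchko, Random polyhedral cones I: Distributional results via Gale duality, arXiv:2602.08581.
\bibitem{KT} Z.~Kabluchko and C.~Th\"ale, Monotonicity of expected $f$-vectors for projections of regular polytopes, \emph{Proc. Amer. Math. Soc.} 146 (2018).
\bibitem{LR} B.~Leroux and L.~Rademacher, Estranged facets and $k$-facets of Gaussian random point sets, \emph{J. Appl. Probab.} (2025); arXiv:2307.00687.
\bibitem{MT} M.~B.~McCoy and J.~A.~Tropp, From Steiner formulas for cones to concentration of intrinsic volumes, \emph{Discrete Comput. Geom.} 51 (2014).
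\bibitem{PS} M.~A.~Perles and G.~C.~Shephard, Angle sums of convex polytopes, \emph{Math. Scand.} 21 (1967).
\bibitem{RS} L.~Rademacher and C.~Shu, The smoothed complexity of Frank--Wolfe methods via conditioning of random matrices and polytopes, arXiv:2009.12685.
\bibitem{SW} R.~Schneider and W.~Weil, \emph{Stochastic and Integral Geometry}, Springer, 2008.
\bibitem{VS} A.~M.~Vershik and P.~V.~Sporyshev, Asymptotic behavior of the number of faces of random polyhedra and the neighborliness problem, \emph{Selecta Math. Soviet.} 11 (1992).
\bibitem{Zi} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.
\end{thebibliography}
\end{document}
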